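\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\slack}{\mathrm{slack}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\Dev}{\mathrm{Dev}}

\title{The Approximation Threshold of the Maximum Weight Independent Set Problem in $d$-Claw Free Graphs is $\frac d4+o(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Maximum Weight Independent Set Problem in $d$-claw free graphs for constant $d$. It has recently been shown that the best approximation ratio attainable in polynomial time is $(\frac14+o(1))\cdot d$, which leaves an additive gap that grows with $d$. We determine this ratio up to an additive error that tends to zero. For every $\epsilon>0$ and every sufficiently large $d$, we give a randomized polynomial time $(\frac d4+\epsilon)$-approximation algorithm. The known hardness reduction, carried out with exact degrees, excludes every ratio below $\frac d4-\frac1{4d}$ unless $\mathsf{NP}\subseteq\mathsf{BPP}$, even for unit weights. For the weighted $k$-Set Packing Problem, we obtain a ratio of $\frac{k+1}{4}+o(1)$. The previous guarantees were $\frac k4+O(\frac{k\log\log k}{\log k})$ for general weights and $\frac k4+O(\sqrt k)$ for unit weights.
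\end{abstract}

\section{Introduction}
A \emph{$d$-claw} is a star with $d$ leaves, and a graph is \emph{$d$-claw free} if it has no induced $d$-claw. In the Maximum Weight Independent Set Problem (MWIS), we are given a graph $G=(V,E)$ with weights $w:V\to\mathbb{Q}_{>0}$ and look for a heaviest set of pairwise non-adjacent vertices. The restriction to $d$-claw free graphs contains the weighted $k$-Set Packing Problem for $k=d-1$, because a set of size at most $k$ meets at most $k$ pairwise disjoint sets.

For a long time, the best algorithms were based on local search. For unit weights, Hurkens and Schrijver \cite{HS} obtained the ratio $\frac{d-1}2+\epsilon$. For unweighted set packing, Cygan \cite{Cygan} and F\"urer and Yu \cite{FY} later reached $\frac{k+1}3+\epsilon$. For general weights, Berman's ratio of $\frac d2+\epsilon$ \cite{Berman} stood for two decades. Neuwohner \cite{Neu21} improved it by an additive constant and asked how far one can get with this approach. Thiery and Ward \cite{TW} achieved $\frac d2-\frac13+o(1)$. For weighted set packing, the leading coefficient was then pushed below $\frac12$ by Neuwohner \cite{Neu23} and down to $1-1/\sqrt3$ by Taziki and Zenklusen \cite{TZ}.

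On the negative side, the work of Lee and Manurangsi \cite{LM} and of Minzer and Zheng \cite{MZ} rules out the ratio $(\frac14-\epsilon)d$ for large $d$, unless $\mathsf{NP}\subseteq\mathsf{BPP}$. Very recently, two groups matched this coefficient by rounding linear programs. Hajiaghayi and Mittal \cite{HM} obtain $\frac k4+O(\frac{k\log\log k}{\log k})$ for general weights and $\frac k4+O(\sqrt k)$ for unit weights. Hu, Ma, Wu, Zhang and Chen \cite{Hu} obtain $(\frac14+\epsilon)k+O_\epsilon(1)$. Both algorithms extend to $(k+1)$-claw free graphs.

These results leave the lower order terms open. We show that there are none: even the additive constant is zero.

\begin{theorem}\label{main}
For every $\epsilon>0$ there is $d_0$ such that for every fixed $d\ge d_0$, a randomized polynomial time algorithm computes, in any weighted $d$-claw free graph, an independent set $A$ with
\[w(A^*)\le\Big(\frac d4+\epsilon\Big)\cdot\E\,w(A),\]
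where $A^*$ is an optimum solution.
\end{theorem}

To see that this is best possible, it suffices to carry out the reduction of \cite{LM,MZ} with exact degrees. We include the short argument for completeness.

\begin{proposition}\label{hard}
Let $d\ge5$ and $\epsilon>0$. Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, no randomized polynomial time algorithm achieves the ratio $\frac1d\lfloor\frac{d^2}4\rfloor-\epsilon$ in $d$-claw free graphs, even for unit weights.
\end{proposition}

The hard instances guide our algorithm. They encode a constraint satisfaction problem in which each constraint involves two variables and each variable occurs in $\frac d2$ constraints. The vertices are the satisfying assignments of single constraints. Each variable gives rise to a near-clique, and each vertex lies in two of them. An optimum solution has $\frac d4$ vertices per variable, whereas satisfying a spanning forest of the constraints yields about one vertex per variable. To prove Theorem~\ref{main}, we may lose only an $o(\frac1d)$ fraction of the latter amount. Moreover, every deviation from this structure has to pay for itself, however small it is.

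We therefore identify the near-cliques of an arbitrary instance and call them \emph{variables} as well. The bulk of the vertices lying in two variables is rounded by letting each variable choose among a few random offers. Generating the offers destroys more than a $\frac1d$ fraction of the variables, but claw freeness allows us to recover almost all of this loss. The remaining vertices are rounded by a random process that is accurate only up to a small constant factor. This suffices, because its analysis can only be tight around vertices that do lie in two variables.

Several ingredients have predecessors. The strategy of showing that an almost tight instance resembles the tight example is that of \cite{Neu21}. Our relaxation is a version of the neighborhood relaxations of \cite{HM,Hu} with consistency constraints. Our process is governed by a quadratic potential of Motzkin--Straus type, as is the algorithm of \cite{HM}, and it rescales surviving vertices in the manner of the semi-random method. The spanning forest algorithm for constraint satisfaction appears in \cite{LM}.

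Section~\ref{prelim} introduces the relaxation and decomposes the instance. Section~\ref{algo} presents the algorithm and its analysis, and Section~\ref{remarks} lists what remains open. The proofs of the auxiliary statements and of Proposition~\ref{hard} are given in the appendix.

\section{Preliminaries}\label{prelim}
\begin{notation}
Let $k:=d-1$. We write $N[e]$ for the closed neighborhood of a vertex $e$ and $\alpha(U)$ for the independence number of $G[U]$, so $\alpha(N[e])\le k$. We set $b_0:=10^{-3}$, $m:=10^6$ and $L:=\lceil k^{0.1}\rceil$, and choose
\[\epsilon\gg1/\Lambda\gg\eta\gg s\gg\rho\gg1/T\gg1/k.\]
That is, each quantity is sufficiently small in terms of the previous ones. We assume that $\epsilon$ is small and that $\Lambda$ is an even integer. The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute, and those in $O_\Lambda(\cdot)$ may depend on $\Lambda$. The notation $o(\cdot)$ refers to $k\to\infty$ with the other parameters fixed, uniformly over all instances.
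\end{notation}

\begin{definition}[local distribution]
A \emph{local distribution} specifies, for every $U\subseteq V$ with $\alpha(U)\le5k^2$, the law of a random independent subset of $U$, such that these laws are consistent under restriction. We denote the random subset by $I\cap U$. We put $x_e:=\Pr[e\in I]$ and call $\mu_e:=x_e/k$ the \emph{mass} of $e$. For $U\subseteq V$, let $W(U):=\sum_{e\in U}w_e\mu_e$.
\end{definition}

Note that $\mu(N[e])\le1$ for all $e$. There need not be a global random set $I$. However, we can sample $I\cap U$ and then extend it to a larger set of independence number at most $5k^2$, which may depend on the outcome.

\begin{proposition}\label{lp}
A local distribution with $k\cdot W(V)\ge w(A^*)$ can be computed in polynomial time.
\end{proposition}

We fix such a distribution. Vertices of mass zero are always discarded. Next, we look for near-cliques that make up half of a neighborhood.

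\begin{definition}[variables]
A set $H\subseteq V$ is a \emph{seed} if
\[\big|\mu(H)-\tfrac12\big|\le\eta^3\qquad\text{and}\qquad\sum_{y\in V}\mu_y\big(\mu(N[y]\cap H)-\tfrac12\one[y\in H]\big)^2\le\eta^6.\]
Among the seeds of the form $N[e]\cap N[f]$, where $e=f$ is allowed, choose a maximal family $(H_v)_v$ with $\mu(H_u\cap H_v)\le\eta$ for $u\ne v$. The indices $v$ are the \emph{variables}. Let
\[Q_v:=\{y\in V:\mu(H_v\setminus N[y])\le\eta\}.\]
A vertex is \emph{regular} if it lies in two of the sets $Q_v$. The set of all other vertices is called $B_0$.
\end{definition}

We think of a regular vertex as an edge between its two variables. Independent sets that are dense in this multigraph are very profitable, so we set them aside.

\begin{definition}[cluster]
A \emph{cluster} is a non-empty independent set $J$ of at most $4k^2$ regular vertices such that for every $v$, either $J\cap Q_v=\emptyset$ or $|J\cap Q_v|\ge m$.
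\end{definition}

Greedily assign numbers $\lambda_J\ge0$ to the clusters, subject to $\sum_{J\ni e}\lambda_J\le\mu_e$ for all $e$, until none of them can be increased. Split every regular vertex $e$ into two adjacent twins with the same weight and the same other neighbors. The first twin receives the mass $\sum_{J\ni e}\lambda_J$ and the second one the rest. Whenever $I$ contains $e$, it now contains a twin chosen at random in these proportions. This preserves $d$-claw freeness and all of the above notions. From now on, clusters consist of first twins, and $B_1$ is the set of first twins.

\begin{definition}[$M$ and $B$]
Start with $B:=B_0\cup B_1$ and $M:=V\setminus B$. Write $M_v:=M\cap Q_v$ and $M_{uv}:=M_u\cap M_v$. As long as there is a variable $v$ with $0<W(M_v)\le\frac1{10}W(B\cap Q_v)$, move $M_v$ from $M$ to $B$.

Afterwards, let $b_v:=\mu(M_v)$. We call $v$ \emph{large} if $b_v\ge b_0$, and \emph{small} if $0<b_v<b_0$. For large $v$, let
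\[R_v:=\{y\in V:\mu(N[y]\cap M_v)\ge(1-\Lambda^{-1/2})\,b_v\},\]
and let $R_v:=Q_v$ for all other $v$. Put $r_v:=\mu(R_v)$ and $h_v:=\mu(R_v\cap B)$. For $e\in M_{uv}$, define the \emph{extra neighborhood} $X(e):=N[e]\setminus(R_u\cup R_v)$, and let $\beta_e:=\mu(X(e))$ and $\chi_e:=1-\mu(N[e])$.
\end{definition}

\begin{proposition}\label{struct}
The following statements hold for all variables $u\neq v$.
\begin{enumerate}
\item[(a)] We have $Q_v\subseteq R_v$ and $\alpha(R_v)\le2k$. Both $Q_v$ and $R_v$ differ from $H_v$ by mass $O(\eta^4)$. In particular, $r_v=\frac12\pm O(\eta)$, $\mu(R_u\cap R_v)=O(\eta)$, and $\mu(R_v\setminus N[e])=O(\eta)$ for $e\in Q_v$.
\item[(b)] Each vertex lies in at most two of the sets $Q_v$ and in $O(1)$ of the sets $R_v$. A vertex $e\in Q_u\cap Q_v$ satisfies $\mu(N[e]\setminus(Q_u\cup Q_v))=O(\eta)$ and lies in no third set $R_z$.
\item[(c)] If $N[e]\cap N[f]$ is a seed, then $e$ and $f$ lie in a common set $Q_v$.
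\item[(d)] We have $\alpha(M_{uv})<m$, and hence $\mu(M_{uv})\le m/k$. If an independent set $J\subseteq M$ with $|J|\le4k^2$ meets $p$ of the sets $M_v$, then $|J|\le mp$.
\item[(e)] $W(B)\le\frac54W(B_0\cup B_1)$.
\end{enumerate}
\end{proposition}

If we sacrifice a variable $u$, we can sample $I\cap M_u$ and offer each of its vertices to its other variable. Offers from the same sample never conflict. To compensate $u$, we try to reach it through a further vertex of the same sample.

\begin{definition}[sources]
We define a finite measure $\nu$ on \emph{sources}, which are of two types. Write $Y_u:=|I\cap M_u|/k$.
\begin{enumerate}
\item For every \emph{root} $z$ with $M_z\ne\emptyset$, the following experiment has total measure $2/(b_0L)$. Sample $I\cap M_z$ and perform $L$ independent trials. A trial draws each $e\in I\cap M_{zu}$ with $u$ large with probability $b_0/(2kb_u)$, and draws nothing with the remaining probability. For each $u$, the first vertex drawn from $M_{zu}$, if any, is \emph{planted at $u$}. Extend $I$ to the sets $R_u$ of these variables $u$, and make each of them a \emph{hub} with probability $\min\{1,b_u/Y_u\}$. The source \emph{touches} $z$ and all variables at which it plants.
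\item A source of the second type consists of a single hub $u$ with $M_u\neq\emptyset$, which it touches, and a value of $I\cap R_u$. Its measure is chosen such that, over both types,
\begin{equation}\label{hub}
\nu(u\text{ is a hub and }I\cap R_u=J)=\Pr[I\cap R_u=J]\qquad\text{for all }J.
\end{equation}
\end{enumerate}
A source with hub $u$ \emph{offers} the vertices of $I\cap M_{uv}$ to $v$, for every $v$ that it does not touch.
\end{definition}

\begin{proposition}\label{sources}
The measure $\nu$ is well defined and has the following properties.
\begin{enumerate}
\item[(a)] For $\emptyset\neq J\subseteq M_{uv}$, the sources whose offers to $v$ within $M_{uv}$ are exactly $J$ have measure $(1-O(L/k))\Pr[I\cap M_{uv}=J]$. The sources that offer $e\in M_{uv}$ to $v$ and have a given hub $u'\ne u$ have measure $O(x_eL/k)$.
\item[(b)] If $n_v$ denotes the number of offers to $v$, then $\int n_v(n_v-1)\,d\nu=O(k)$.
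\item[(c)] The sources touching a given variable have measure $O(1)$. For large $v$, this measure is at most $1+\omega_v+O(1/L)$, where $\omega_v:=\E(1-Y_v/b_v)_+$, and the sources that plant $e\in M_v$ at $v$ have measure $(1-O(L/k))\mu_e/b_v$.
\end{enumerate}
\end{proposition}

\section{Reaching the Optimal Approximation Factor}\label{algo}
\subsection{The Rounding Algorithm}
The algorithm is summarized as Algorithm~\ref{alg}. It first draws $\theta$ and $\theta'$ independently and uniformly from the powers of two in $[k^{-0.02},k^{-0.01}]$. These random scales make correlations between different offers of one source negligible.

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{a $d$-claw free graph $G=(V,E)$ and weights $w:V\to\mathbb{Q}_{>0}$}
\KwOut{an independent set $A\subseteq V$}
compute a local distribution, the variables, the clusters and the partition $V=M\cup B$\;
Stage 1: collect candidates from $M$ for the variables\;
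Stage 2: run the random process on $B$, in which each large variable is a single node\;
Stage 3: sample clusters, remove conflicts, and let the open variables choose\;
\Return the resulting set $A$\;
\caption{Rounding algorithm}\label{alg}
\end{algorithm}

\paragraph{Stage 1.}
During the time interval $[0,\log^2k]$, sources arrive according to a Poisson process of intensity $\nu/(\theta k)$. Each offer is \emph{selected} independently with probability $\theta$. If a source has selected offers to $v$, they form a \emph{bundle} at $v$. A large variable keeps its first $\Lambda$ bundles, and a small variable keeps those that arrive by time $10$. The vertices in kept bundles are the \emph{candidates} of $v$. Each candidate remembers its source and its hub.

A large variable $v$ chooses a uniformly random \emph{anchor} from each kept bundle. If $v$ has $\Lambda$ bundles, its \emph{members} are the vertices of $R_v\cap B$ that are adjacent to all of its anchors. Otherwise, it has no members. The other vertices of $R_v\cap B$ are its \emph{non-members}, and $U_v$ denotes their total mass.

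\paragraph{Stage 2.}
Let $\Gamma$ arise from $G[B]$ by adding a node for each large variable $v$, joined to the members of $v$, with $\mu_v:=b_v$. We write $\Gamma[f]$ for closed neighborhoods in $\Gamma$. The state of the process is a vector $\zeta\ge0$ on the nodes. We put $\ell_f:=\zeta(\Gamma[f])$ and $\hat\ell_f:=\max\{\ell_f,\frac14\}$. For $e\in\Gamma[f]$, let
\[c_{ef}:=\zeta(\Gamma[e]\cap\Gamma[f]),\qquad t_{ef}:=\sum_{y\in\Gamma[e]\cap\Gamma[f]}\zeta_y\cdot\zeta\big((\Gamma[e]\cap\Gamma[y])\setminus\Gamma[f]\big),\]
\[\xi_{ef}:=\begin{cases}1-4(2-\ell_e)\big(c_{ef}(\hat\ell_e-c_{ef})-t_{ef}\big)/\hat\ell_e&\text{if }e\in B,\\ 1-c_{ef}/\ell_e&\text{if $e$ is a variable.}\end{cases}\]
The number $\xi_{ef}$ measures by how much picking $e$ harms $f$ less than in the worst case. For $f\in B$, let $\ell^0_f$ and $\slack(f)$ be the values of $\ell_f$ and $\sum_{e\in\Gamma[f]}\zeta_e\xi_{ef}$ at $\zeta=\mu$. Define
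\[S:=\{f\in B:\slack(f)\ge s\},\qquad S^+:=S\cup\{f\in B:\mu(N[f]\cap S)\ge s\}.\]
We start with $\zeta_f:=\mu_f(1-\frac\rho{100}-s^3\one[f\in S])$ for $f\in B$, and with $\zeta_v:=b_v$ for the variables. Let $a_v$ be the initial value of $\ell_v$ and $p_v:=a_v^{-2}$. For $f\in B$, let $a_f:=1$ and $p_f:=4$. The \emph{potential} of a node $f$ is
\[\Psi_f:=p_f\,\zeta_f\,(2a_f-\ell_f).\]

To \emph{kill} a node $f$ means to set $\zeta_f:=0$. The process runs during $[0,T]$ and has three kinds of events.
\begin{itemize}
\item A variable $v$ is \emph{picked} at rate $\Psi_v$. This kills $\Gamma[v]$.
\item A vertex $e\in B$ is \emph{picked without a parent} at rate $\Psi_e(1-\ell_e/\hat\ell_e)$. This kills $\Gamma[e]$.
\item New sources arrive with intensity $(\nu+\nu')/(\theta'k)$. For each $g\in B$, the measure $\nu'$ has total measure $\mu_g$ on \emph{vertex sources} with center $g$. These consist of a sample $I\cap N[g]$ and touch no variable. The \emph{parents} of a source are its center or its large hubs, respectively. Independently for each sampled vertex $e\in B$, the source picks $e$ with at most one parent. A parent $g\in\Gamma[e]$ is used with probability $\theta'\Psi_e\zeta_g/(\hat\ell_e\mu_e\iota_g)$, where $\iota_g:=\mu_g$ for $g\in B$ and $\iota_g:=1$ for variables. Such a pick kills only $\Gamma[e]\setminus\Gamma[g]$.
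\end{itemize}
By \eqref{hub}, the vertex $e$ is picked with parent $g$ at rate $\Psi_e\zeta_g/\hat\ell_e$. Hence it is picked at total rate $\Psi_e$. Let $\kappa_f$ be the total rate of the events that kill $f$. Between events, the state follows
\[\dot\zeta_f=(\kappa_f-1)\,\zeta_f.\]
In addition, we set $\zeta_f:=0$ as soon as $\ell_f$ reaches $2a_f$. A variable \emph{survives} if it is picked or has $\zeta_v>0$ at time $T$.

While $\zeta_f>0$, we have $\kappa_f\le\sum_{e\in\Gamma[f]}\Psi_e\le2\ell_f/b_0\le4/b_0$. Therefore
\begin{equation}\label{boost}
\zeta_f(t)\le\exp(4t/b_0)\,\mu_f\le K\mu_f,\qquad\text{where }K:=\exp(4T/b_0).
\end{equation}
In particular, the probabilities above are $O(K^2\theta')$, so the process is well defined.

\paragraph{Stage 3.}
Each cluster $J$ is \emph{chosen} independently with probability $\rho\lambda_J$. A candidate $e$ of $v$ with hub $u$ is \emph{blocked} if one of the following holds:
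\begin{enumerate}
\item[(C1)] an earlier source of Stage 1 also has the hub $u$;
\item[(C2)] an earlier source of Stage 1 has a candidate in $X(e)$;
\item[(C3)] a chosen cluster meets $X(e)$;
\item[(C4)] Stage 2 picks a vertex of $X(e)$ or, if $v$ is large, a vertex of $N[e]\cap R_v$.
\end{enumerate}
A small variable $v$ is \emph{open} if no source of either stage touches it and no chosen cluster meets $Q_v$. A large variable $v$ is open if, in addition, it has $\Lambda$ bundles, no vertex source with center in $R_v$ arrives, and $v$ survives. The output $A$ consists of four parts.
\begin{enumerate}
\item Each open variable $v$ contributes a heaviest independent set of its unblocked candidates. We denote its weight by $\val_v$, and put $\val_v:=0$ if $v$ is not open.
\item A vertex $e\in M_{zu}$ planted in either stage is included unless another source touches $z$ or $u$, or a chosen cluster meets $X(e)$, or $X(e)$ contains a candidate, a planted vertex or a pick that does not come from the source of $e$.
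\item A pick $f\in B$ of Stage 2 is included unless
\begin{enumerate}
\item[(R1)] a vertex source other than its own has its center in $N[f]$,
\item[(R2)] a source other than its own touches a variable $u$ with $f\in R_u$,
\item[(R3)] a small variable $v$ with $f\in Q_v$ has a candidate, or
\item[(R4)] a chosen cluster meets $N[f]$.
\end{enumerate}
\item A vertex $f$ of a chosen cluster is included unless one of its variables is touched or another chosen cluster meets $N[f]$.
\end{enumerate}

\begin{proposition}\label{feasible}
The set $A$ is independent, and no vertex is included twice. No member of an open variable is picked in Stage 2.
\end{proposition}

For fixed $d$, there are only polynomially many clusters and sources, and all rates can be computed by enumeration. We simulate continuous time by steps of inverse polynomial length with at most one event each, storing the ratios $\zeta_f/\mu_f$ with polynomial precision. The drift computations below then hold with an error per step that is quadratic in the step length. The total loss can thus be made an arbitrarily small fraction of $\max_ew_e\le w(A^*)$, and we ignore it.

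\subsection{Analysis of the Performance Ratio}
Our goal is to collect about $\frac{4k}{k+1}W(V)$. We begin with the vertices in $B$. The first lemma describes what the process achieves.

\begin{lemma}\label{process}
Conditioned on any outcome of Stage 1, the following statements hold.
\begin{enumerate}
\item[(a)] The expected number of picks of $f\in B$ is at most $8\mu_f$ and at least
\[4\mu_f\Big(2-\ell_f^0-\frac\rho{50}-2\exp(-T)-o(1)+\frac{s^4}2\one[f\in S^+]\Big).\]
\item[(b)] A large variable $v$ survives with probability at least $b_v/r_v+b_0(U_v+\rho h_v/100)$.
\item[(c)] If $F\subseteq B$ and $\mu(F)\le1$, then two distinct vertices of $F$ are picked with probability at most $\big(O(\mu(F)^{b_0/8})+o(1)\big)\mu(F)$.
\end{enumerate}
\end{lemma}

Part (a) loses a constant fraction, which is far more than we can afford. The next lemma provides the compensation: the bound is never tight at a vertex that is not regular.

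\begin{lemma}\label{stability}
Every $f\in B$ satisfies $\E\,\ell^0_f\le1+o(1)$. Every $f\in B_0$ satisfies $\E\,\ell^0_f\le1-s$ or $\Pr[f\in S^+]\ge s$.
\end{lemma}

The vertices in $B_1$ gain from the clusters instead. Since $B_0\cup B_1$ carries most of the weight of $B$, we arrive at the following bound.

\begin{lemma}\label{weightB}
$\E\,w(A\cap B)\ge4W(B)-\sum_{v\text{ small}}W(M_v)$.
\end{lemma}

We turn to $M$. For a large variable $v$, we measure in several ways how far it is from a variable of the hard instances.

\begin{definition}[deviations]
Let $v$ be large. Its \emph{price} $\pi_v$ is the largest $t$ for which $\mu(\{e\in M_v:w_e\ge t\})\ge b_v/100$. Let
\[D_v^+:=\sum_{e\in M_v}\mu_e(w_e-\pi_v)_+,\qquad D_v^-:=\sum_{e\in M_v}\mu_e(\pi_v-w_e)_+,\qquad D_v:=D_v^++D_v^-.\]
For $e\in M_{uv}$, let $\gamma_{e,v}:=\mu(R_v\setminus(M_{uv}\cup N[e]))$ and $q_{uv}:=\E(|I\cap M_{uv}|-1)_+$. Put
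\[\beta_v:=\sum_{e\in M_v}\mu_e\beta_e,\qquad\gamma_v:=\sum_{e\in M_v}\mu_e\gamma_{e,v},\qquad q_v:=\frac1k\sum_uq_{uv},\]
\[\Dev:=\sum_{v\text{ large}}\big(D_v+\pi_v(\gamma_v+h_v)\big)+\sum_{v\text{ small}}W(M_v)+\sum_{e\in M}w_e\mu_e(\beta_e+\chi_e).\]
\end{definition}

Note that $\pi_v=O(W(M_v))$. The next lemma is the core of the analysis. It says that a large variable collects $W(M_v)/r_v$, that extra neighbors cost very little, and that the other deviations yield a gain.

\begin{lemma}\label{value}
A small variable $v$ satisfies $\E\,\val_v\ge9W(M_v)$. A large variable $v$ satisfies
\[\E\,\val_v\ge\frac{W(M_v)}{r_v}+D_v+\Omega\big(\pi_v(\sqrt\Lambda\,\gamma_v+k^{-0.02}q_v+\rho h_v)\big)-\pi_v\big(\epsilon\beta_v+\Pr[v\text{ is touched}]+o(1/k)\big).\]
\end{lemma}

A vertex $e\in M_{uv}$ between large variables is thus served at the rate $\frac1{r_u}+\frac1{r_v}\ge\frac4{r_u+r_v}$. The following lemma is the origin of the number $k+1=d$.

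\begin{lemma}\label{class}
If $e\in M_{uv}$ and both $u$ and $v$ are large, then
\[r_u+r_v\le1+\frac{1+2\epsilon}k+\err_{e,u}+\err_{e,v}-\epsilon(\beta_e+\chi_e),\]
where $\err_{e,v}:=q_{uv}/k+\mu(R_u\cap R_v\cap B)+\gamma_{e,v}+\frac m\epsilon\sum_{f\in M_{uv}}x_f\gamma_{f,v}$.
\end{lemma}

Finally, a variable is touched with a probability much larger than $\frac1k$. The planted vertices make up for this loss, provided that $Y_v$ is concentrated. Concentration does not follow from the inequalities $\mu(N[e])\le1$. We derive it by applying claw freeness to two independent samples.

\begin{lemma}\label{planting}
The expected weight of the planted vertices in $A$ is at least
\[\sum_{v\text{ large}}\pi_v\Pr[v\text{ is touched}]-o\big(\Dev+W(M)/k\big).\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\varsigma:=1+(1+2\epsilon)/k$. If $e\in M_{uv}$ with $u$ and $v$ large, then Lemma~\ref{class} and the convexity of $t\mapsto4/t$ give
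\[\frac1{r_u}+\frac1{r_v}\ge\frac4\varsigma-4(\err_{e,u}+\err_{e,v})+3\epsilon(\beta_e+\chi_e).\]
By Proposition~\ref{struct}, we have $\err_{e,v}=O(\eta/\epsilon)$ and $\mu(M_{uv})\le m/k$, and each vertex lies in $O(1)$ sets $R_u$. Hence
\[\sum_{e\in M_v}w_e\mu_e\,\err_{e,v}\le O(\eta/\epsilon)\,D_v+\pi_v\cdot O\Big(\frac{q_v+h_v}k+\frac{\gamma_v}\epsilon\Big).\]
Since $\sqrt\Lambda\gg1/\epsilon$, four times this amount is at most half of the gain $D_v+\Omega(\cdots)$ in Lemma~\ref{value}. Moreover,
\[\sum_{v\text{ large}}\epsilon\pi_v\beta_v\le2\epsilon\sum_{e\in M}w_e\mu_e\beta_e+O(\eta)\sum_{v\text{ large}}D_v.\]
After subtracting the loss in Lemma~\ref{weightB}, each small variable $v$ still yields $8W(M_v)$. This is twice what the vertices of $M_v$ require. Adding up Lemmata~\ref{weightB}, \ref{value} and~\ref{planting}, we obtain
\[\E\,w(A)\ge4W(B)+\frac4\varsigma W(M)+\Omega(\rho)\cdot\Dev-o\big(\Dev+W(M)/k\big)\ge\frac{4k}{k+1+3\epsilon}\,W(V).\]
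By Proposition~\ref{lp}, the right-hand side is at least $4w(A^*)/(d+3\epsilon)$.
\end{proof}

\section{Further Remarks}\label{remarks}
Unless $\mathsf{NP}\subseteq\mathsf{BPP}$, the approximation threshold of the MWIS in $d$-claw free graphs is $\frac d4+o(1)$, with or without weights. In particular, the price of allowing weights vanishes as $d$ grows, even in the additive sense. Since $w(A)\le w(A^*)$, independent repetitions turn the guarantee in expectation into one that holds with high probability, at an arbitrarily small loss.

Our result does not cover small values of $d$. The number $d_0$ is very large, and we have not tried to estimate it. The threshold cannot equal $\frac d4$ for all even $d$, as the case $d=4$ is APX-hard, but it may do so for all large even $d$. We also leave open whether the algorithm can be derandomized.

For weighted $k$-Set Packing, Theorem~\ref{main} gives the ratio $\frac{k+1}4+o(1)$. The graphs in Proposition~\ref{hard} need not be conflict graphs of sets of size $k$, and the known lower bound for set packing is $(\frac14-o(1))k$ \cite{HM,Hu}. Any further improvement for set packing by an additive constant would therefore have to use more than claw freeness.

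\appendix
\section{Proofs of the Preliminary Statements}
\begin{proof}[Proof of Proposition~\ref{lp}]
For every set $Z$ of at most $10k^2$ vertices, introduce a probability distribution on the independent subsets of $\bigcup_{e\in Z}N[e]$. Require consistency under restriction whenever $Z\subseteq Z'$. The independent sets involved have at most $10k^3$ vertices, so maximizing $\sum_ew_ex_e$ is a linear program of size $|V|^{O(k^3)}$. The set $A^*$ yields a feasible solution.

A set $U$ with $\alpha(U)\le5k^2$ is dominated by at most $5k^2$ vertices, which defines a law for $I\cap U$. Two such dominating sets define the same law, as one sees by passing to their union.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{struct}]
(a) By the seed inequality, $\mu(H_v\setminus Q_v)\le4\eta^4$, and the vertices $y\notin H_v$ with $\mu(N[y]\cap H_v)\ge b_0/4$ have mass $O(\eta^6)$. This proves the claim about $Q_v$. As $M_v\subseteq Q_v$, it also gives the claim about $R_v$ and the inclusion $Q_v\subseteq R_v$. Let $Z:=M_v$ if $v$ is large and $Z:=H_v$ otherwise. An independent set $J\subseteq R_v$ satisfies $\frac12|J|\mu(Z)\le\sum_{f\in J}\mu(N[f]\cap Z)\le k\mu(Z)$.

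(b) A vertex $e$ in three sets $Q_v$ would have $\mu(N[e])\ge\frac32-O(\eta)$. Since $\sum_v\mu(N[e]\cap M_v)\le2$, each vertex lies in $O(1)$ sets $R_v$. If $e\in Q_u\cap Q_v$, then $\mu(N[e]\cap(Q_u\cup Q_v))\ge1-O(\eta)$. So the rest of $N[e]$ has mass $O(\eta)$, and $\mu(N[e]\cap Q_z)=O(\eta)$ for every third variable $z$.

(c) Let $H=N[e]\cap N[f]$ be a seed. By maximality, $\mu(H\cap H_v)>\eta$ for some $v$. We measure pairs of vertices by $\mu\otimes\mu$ and apply Cauchy--Schwarz to the two seed inequalities. The non-adjacent pairs within $H_v$ have measure at most $2\eta^3$, and the adjacent pairs in $H\times(H_v\setminus H)$ have measure at most $\eta^3$. Hence $\eta\cdot\mu(H_v\setminus H)\le3\eta^3$, which implies $e,f\in Q_v$.

(d) Since no $\lambda_J$ can be increased, no subset of $M$ satisfies the definition of a cluster. Thus $\alpha(M_{uv})<m$. Given $J$, we can repeatedly find a set $M_v$ that contains between $1$ and $m-1$ of the remaining vertices, and delete these. This empties $J$ within $p$ steps.

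(e) Each set $M_v$ is moved at most once. So the total weight moved is at most $\frac1{10}\sum_vW(B\cap Q_v)\le\frac15W(B)$, for the final set $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sources}]
A trial draws each vertex with probability at most $\frac1{2k}$, and $|I\cap M_z|\le2k$, so the trials are well defined. A trial draws from a given set $M_{zu}$ with probability $O(1/k)$. Therefore, for large $u$ and $e\in J\cap M_u$,
\[\nu(e\text{ is planted at }u,\ I\cap R_u=J)=\big(1-O(L/k)\big)\frac{\Pr[I\cap R_u=J]}{kb_u},\]
where the first factor is at most $1$. Hence the first type contributes the fraction $(1-O(L/k))\min\{Y_u/b_u,1\}$ of the right-hand side of \eqref{hub}. So the second type has nonnegative measure, and its total at $u$ is $\omega_u+O(L/k)$. This proves (c).

For (a), consider the sources with hub $u$ and a given value of $I\cap R_u$. By the displayed formula, an $O(1/k)$ fraction of them has the root $v$. An $O(L/k)$ fraction of them plants at any other given variable. Now use \eqref{hub}.

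For (b), pairs of offers with the same hub contribute at most $m\cdot x(M_v)=O(k)$. A pair with hubs $u\ne u'$ requires a root $z\neq v$ and vertices of $I$ in each of $M_{vu}$, $M_{uz}$, $M_{zu'}$ and $M_{u'v}$. Each such quadruple contributes $O(L/k^2)$ times the probability that it lies in $I$. It thus suffices to show that the expected number of quadruples in $I$ is $O(k^2)$.

Sample $I\cap M_v$, let $\mathcal U$ be the set of the at most $2k$ variables $u$ with $I\cap M_{uv}\neq\emptyset$, and extend $I$ to their sets $M_u$. Let $n(z)\le2k$ be the number of vertices of $I$ that join $z$ to $\mathcal U$. Then $\sum_zn(z)=O(k^2)$. Let $\Sigma$ be the sum of those $n(z)$ that exceed $4m$. Proposition~\ref{struct}(d) gives $\Sigma/2\le m(|\mathcal U|+\Sigma/(4m))$, so $\Sigma=O(k)$. The number of quadruples is at most $m^2\sum_zn(z)^2=O(k^2)$.
\end{proof}

\section{Two Probabilistic Tools}\label{tools}
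\paragraph{Random scales.}
For $a\ge0$, the sum of $\min\{\theta^{-1},\theta a^2\}$ over all powers of two $\theta$ is at most $4a$. Our scales are uniform over $\Omega(\log k)$ values, so
\begin{equation}\label{scale}
\E_\theta\big[\theta^{-1}\min\{1,\theta^2a^2\}\big]=O(a/\log k).
\end{equation}
For $F\subseteq B$, let $n_F$ be the number of vertices of $F$ that a source of Stage 2 could pick. Then $\int n_F\,d(\nu+\nu')=O(k\mu(F))$. In every state, the source picks two of them with probability at most $\min\{1,O(K^2\theta'n_F)^2\}$. By \eqref{scale}, we obtain:
\begin{enumerate}
\item[(T1)] The rate of the events in Stage 2 that pick two vertices of $F$ has a state-independent upper bound whose mean over $\theta'$ is $o(\mu(F))$.
\end{enumerate}

\paragraph{Union bounds in Stage 1.}
Fix $\theta$. By Proposition~\ref{sources}(a), an offer of $e$ to $v$ is selected at a rate $\tilde\mu_e=(1-o(1))\mu_e$. Let $v$ be large, let $b'_v$ be the rate at which its bundles arrive, and let $\vartheta_v:=\E(|C|-1)$ for a random bundle $C$. Proposition~\ref{sources}(b) gives $b'_v\vartheta_v=O(\theta)$, and hence $b_v'=(1-o(1))b_v$. If $j$ offers lie in the same set $M_{uv}$, the expected number of selected ones beyond the first is at least $\theta^2(j-1)$. Therefore
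\begin{equation}\label{theta}
\Omega(\theta q_v)\le\vartheta_v\le O(\theta).
\end{equation}
With probability $1-o(1/k)$, the variable $v$ has $\Lambda$ bundles. Given this, they are independent and identically distributed. An anchor equals $e$ with probability at most $\tilde\mu_e/b_v'$, and these upper bounds sum to $1+\vartheta_v$. In particular, the law of an anchor has total variation distance $o(1)$ from $\mu/b_v$ on $M_v$. Writing $\varphi_{f,v}:=\mu(N[f]\cap M_v)/b_v$, we get
\begin{equation}\label{member}
\Pr[f\text{ is a member of }v]=\varphi_{f,v}^\Lambda\pm o(1)\qquad\text{for }f\in R_v\cap B.
\end{equation}

We use the multivariate Mecke equation \cite[Chapter 4]{LP}. It states that the expected sum of a function over tuples of distinct points of a Poisson process equals the integral, against the product of the intensities, of its expectation after adding the tuple to the process. A variable still keeps bundles at time $t$ with probability at most $2^\Lambda\exp(-b_0t/4)$, and adding sources only makes it stop earlier. So if we add up to four sources at times $t_i$, then prescribed bundles of these sources are all kept with probability at most $2^\Lambda\prod_i\exp(-b_0t_i/16)$. Integrating over the times gives the following rule.
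\begin{enumerate}
\item[(T2)] In a union bound over up to four distinct sources of Stage 1, a source that must have a candidate in a set $F$ contributes a factor $O_\Lambda(\mu(F))$. A source that must touch a given variable contributes $O(k^{-0.97})$. If one of the sources must have two distinct candidates in $F$, then it contributes $o(\mu(F))$ on average over $\theta$.
\end{enumerate}
For the last statement, apply \eqref{scale} to $a=n\exp(-b_0t/32)$, where $n$ is the number of offers of the source in $F$, and integrate over the source and its time $t$.

Finally, the sources of both stages together form a Poisson process with intensity $\delta\nu$, where $\delta:=\log^2k/(\theta k)+T/(\theta'k)\le k^{-0.97}$.

\section{Proofs for the Analysis of the Algorithm}
\begin{proof}[Proof of Proposition~\ref{feasible}]
Vertices from the same source or cluster are non-adjacent. Consider two included vertices of different origin that are adjacent or equal.

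If both are picks of Stage 2, then the earlier one did not kill the later one. So the later one lies in $\Gamma[g]$ for the parent $g$ of the earlier one, and (R1) or (R2) removes it. Conflicts of a cluster with a pick or with another cluster are excluded explicitly.

Next, let one of the two be a planted vertex $e\in M_{zu}$. The other one cannot lie in $X(e)$, so it lies in $R_z\cup R_u$. If it is in $B$, it is removed because $z$ and $u$ are touched. If it is in $M$, then either its source touches $z$ or $u$, which removes $e$, or it is a candidate of $z$ or $u$, which are not open.

Finally, let one of the two be a candidate $e$ of $v$ with hub $u$. If the other one is in $B$, then it lies in $R_u$, $X(e)$ or $R_v$. The first case is excluded because $u$ is touched, and the second one by (C3) and (C4). The third one is excluded by (C4), (R3) and the openness of $v$. If the other vertex is a candidate of a different variable, then the two have the same hub, or the hub of one is the variable of the other, or each lies in the extra neighborhood of the other. These cases are excluded by (C1), by openness, and by (C2), respectively.

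Suppose that a member of a surviving variable $v$ is picked. Then this pick did not kill $v$. So its parent is $v$ or a member of $v$, and $v$ is not open.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{process}]
Let $\kappa_{fy}$ be the rate of the events that kill both $f$ and $y$. The drift of $\zeta_f$ is $-\zeta_f$, and the drift of $\zeta_f\zeta_y$ is $(\kappa_{fy}-2)\zeta_f\zeta_y$. Setting $\zeta_f:=0$ when $\ell_f=2a_f$ decreases no potential. Let $P_f$ count the picks of $f$. Since $f$ is picked at rate $\Psi_f$, the drift of $\Psi_f+P_f$ is at least
\[p_f\zeta_f\Big(\ell_f-\sum_{y\in\Gamma[f]}\zeta_y\kappa_{fy}\Big).\]

We first bound the part of the sum in which a single pick $e\in\Gamma[f]$ kills both $f$ and $y$. Write $c=c_{ef}$. A variable $e$ contributes $\Psi_ec\le\zeta_ec/\ell_e=\zeta_e(1-\xi_{ef})$. A vertex $e\in B$ kills $f$ only if it has no parent in $\Gamma[f]$, and a parent $g$ spares all $y\in\Gamma[g]$. So $e$ contributes
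\[\Psi_e\cdot\frac{c(\hat\ell_e-c)-t_{ef}}{\hat\ell_e}=\zeta_e(1-\xi_{ef}).\]
For $e\in B$, completing the square gives
\begin{equation}\label{square}
\xi_{ef}=1-(2-\ell_e)\hat\ell_e+\frac{4(2-\ell_e)}{\hat\ell_e}\Big(\big(c_{ef}-\tfrac12\hat\ell_e\big)^2+t_{ef}\Big).
\end{equation}
Here $1-(2-\ell_e)\hat\ell_e\ge\min\{\frac12,(1-\ell_e)^2\}$. Hence $0\le\xi_{ef}\le1$ whenever $\zeta_e>0$. It follows that the drift of $\Psi_f+P_f$ is at least
\begin{equation}\label{drift}
p_f\zeta_f\sum_{e\in\Gamma[f]}\zeta_e\xi_{ef}\ \ge\ 0,
\end{equation}
up to an error from the events in which $f$ and some $y\neq f$ are killed by different picks. By (T1) and \eqref{boost}, the expected total error is $o(\mu_f)$ for $f\in B$. For a variable $v$ it is $o(h_v)$, since then $y$ ranges over members of $v$ only.

(a) We have $\E\,\zeta_f(t)\le\exp(-t)\mu_f$ and $\Psi_f\le8\zeta_f$. This gives the upper bound, as well as $\E\,\Psi_f(T)\le8\exp(-T)\mu_f$. Initially, $\ell_f\le\ell_f^0-s^3\mu(N[f]\cap S)$. For $f\notin S$, the lower bound now follows from \eqref{drift}.

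For $f\in S$, the initial potential is smaller by at most $8s^3\mu_f$. It suffices to show that \eqref{drift} integrates to $\Omega(s^2\mu_f)$. By the definition of $R_v$, we have $\ell^0_e\le(1-\Lambda^{-1/2})^{-1}+o(1)\le\frac32$ for all $e\in B$. So by \eqref{boost}, no $\ell_e$ reaches $2a_e$ before some absolute constant time. At any earlier time $t$, each node $y$ has been killed with probability $O(t)$, and otherwise satisfies $\zeta_y=(1\pm O(t+s^3))\mu_y$. As long as $e$ has not been killed, $\xi_{ef}$ is an $O(1)$-Lipschitz function of $\zeta|_{\Gamma[e]}$ in the $\ell_1$-norm. Hence the expectation of \eqref{drift} is at least $4\mu_f(\slack(f)-O(t+s^3))$. This is at least $2s\mu_f$ during a time interval of length $\Omega(s)$.

(b) We always have $\Psi_v\le\zeta_v/\ell_v\le1$. So $v$ survives with probability at least $\E(\Psi_v(T)+P_v)\ge b_v/a_v-o(h_v)$. Moreover, $r_v=b_v+h_v$ and $a_v\le b_v+(1-\frac\rho{100})(h_v-U_v)$. The claim follows from $b_v/a_v\ge b_v/r_v+b_v(r_v-a_v)/r_v^2$ and $r_v^{-2}\ge3$.

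(c) By (T1), two picks in the same event have probability $o(\mu(F))$. For any $t$, a pick in $F$ after time $t$ has probability at most $8\exp(-t)\mu(F)$. A pick in $F$ before time $t$ has probability at most $8\mu(F)$. Given the process up to the first such pick, the expected number of later picks in $F$ is at most $8\zeta(F)\le8\exp(4t/b_0)\mu(F)$. Choose $t$ such that $\exp(4t/b_0)=\mu(F)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{stability}]
For $g\in B$, let $\mathcal V(g)$ be the set of the $O(1)$ large variables $v$ with $g\in R_v$. By \eqref{member} and Proposition~\ref{struct}(d),
\begin{equation}\label{load}
\E\,\ell^0_g=\mu(N[g])-\mu\Big((N[g]\cap M)\setminus\bigcup_{v\in\mathcal V(g)}M_v\Big)-\sum_{v\in\mathcal V(g)}b_v\big(\varphi_{g,v}-\varphi_{g,v}^\Lambda\big)\pm o(1).
\end{equation}
This proves the first claim.

Suppose that the second claim fails. Then, with $\Lambda$ and $\eta$ fixed, there is a sequence of counterexamples $f\in B_0$ with $s\to0$ and $k\to\infty$. We write $\approx$ for equality up to an error that tends to zero along this sequence, and ``almost all'' means up to mass $\approx0$. Call $g\in B$ \emph{tight} if $\E\,\ell^0_g\approx1$ and $\E\,\slack(g)\approx0$.

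Since $\Pr[f\in S^+]<s$, both $\E\,\slack(f)$ and $\sum_{g\in N[f]\cap B}\mu_g\,\E\,\slack(g)$ are $O(s)$. By \eqref{square}, $\E\,\xi_{gf}\approx0$ implies $\E\,\ell^0_g\approx1$. So $f$ is tight, and by Markov's inequality, so are almost all $g\in N[f]\cap B$. We record three properties of a tight vertex $g$.

\emph{(i) With probability $\approx1$, the variables adjacent to $g$ in $\Gamma$ are exactly those in $\mathcal V(g)$. The set $N[g]\cap M$ agrees with $\bigcup_{v\in\mathcal V(g)}M_v$ up to mass $\approx0$, and $\mu(N[g])\approx1$.} This follows from \eqref{load} and \eqref{member}, because $\varphi_{g,v}\ge\frac12$ and $\varphi_{g,v}\approx\varphi_{g,v}^\Lambda$ force $\varphi_{g,v}\approx1$.

\emph{(ii) We have $g\in Q_v$ for all $v\in\mathcal V(g)$.} Each vertex of $Q_v\cap B$ is a member of $v$ with probability $1-O(\Lambda\eta)\ge\frac12$. When $g$ is a member, the members outside $N[g]$ contribute at least $b_0$ times their mass to $\slack(g)$, through $\xi_{vg}$. Together with (i), this gives $\mu(Q_v\setminus N[g])\approx0$. Hence $\mu(H_v\setminus N[g])\le\eta$.

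\emph{(iii) Let $e\in N[g]\cap B$ be tight with $\E\,\xi_{eg}\approx0$. Then $\mu(N[e]\cap N[g])\approx\frac12$. Moreover, the pairs $(y,y')$ with $y\in N[e]\cap N[g]$ tight and $y'\in(N[e]\cap N[y])\setminus N[g]$ have measure $\approx0$.} By \eqref{square}, we have $c_{eg}\approx\frac12$ and $t_{eg}\approx0$ with probability $\approx1$. By (i), replacing each variable node $v$ by $M_v$ turns the neighborhoods of $e$, $g$ and $y$ in $\Gamma$ into their neighborhoods in $G$, up to mass $\approx0$. The sets $M_v$ involved overlap in mass $O(1/k)$, so both statements carry over to $G$.

Now $f$ lies in at most one set $Q_v$. By (i) and (ii), its neighbors in $B$ outside this set have mass at least $\frac13$. So we can choose a tight vertex $e\in N[f]\cap B$ with $\E\,\xi_{ef}\approx0$ that shares no set $Q_v$ with $f$. We show that $H:=N[e]\cap N[f]$ is a seed, contradicting Proposition~\ref{struct}(c).

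By (ii), the sets $\mathcal V(e)$ and $\mathcal V(f)$ are disjoint, so $\mu(H\cap M)\approx0$ by (i). Therefore, almost all $y\in H$ are tight vertices of $B$ with $\E\,\xi_{ye}\approx0$ and $\E\,\xi_{yf}\approx0$. Property (iii) for the pair $(e,f)$ gives $\mu(H)\approx\frac12$, and $\mu((N[y]\cap N[e])\setminus H)\approx0$ for almost all $y\in H$. Property (iii) for $(y,e)$ gives $\mu(N[y]\cap N[e])\approx\frac12$. Hence $\mu(N[y]\cap H)\approx\frac12$ for almost all $y\in H$. In particular, almost all pairs in $H$ are adjacent.

It remains to bound $\sum_{y'\notin H}\mu_{y'}\,\mu(N[y']\cap H)^2$. This is the measure of the triples $(y_1,y_2,y')$ with $y_1,y_2\in H\cap N[y']$ and $y'\notin N[g]$ for some $g\in\{e,f\}$. The triples with $y_2\notin N[y_1]$, or in which $y_1$ or $y_2$ is exceptional, have measure $\approx0$, as $\mu(N[y_1])\le1$. The other triples have measure $\approx0$ by (iii) for the pair $(y_1,g)$. So $H$ is eventually a seed.
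\end{proof}

\begin{proof}[Proof of Lemma~\ref{weightB}]
By Lemmata~\ref{process}(a) and~\ref{stability}, the expected total weight of the picks in $B$ is at least $(4-\frac\rho{10})W(B)+s^5W(B_0)$. We bound the weight that is removed.

The sources arrive independently of the state, and $f$ is picked at rate $O(K^2\mu_f)$ even if we raise all picking probabilities to their upper bounds. So (R1) and (R2) remove $o(\mu_f)$ picks of $f$ in expectation.

A small variable $v$ has a candidate with probability at most $10b_0$, and it satisfies $W(B\cap Q_v)<10W(M_v)$. By Lemma~\ref{process}(a), rule (R3) therefore costs at most $800b_0W(M_v)\le W(M_v)$ for each small $v$.

A chosen cluster meets $N[f]$ with probability at most $\rho$. The clusters meeting $Q_v$ satisfy $\sum_J\lambda_J\le\mu(Q_v\cap B)/m$. So for regular $f$, this probability is at most $\rho(2/m+O(\eta))$. Hence (R4) costs at most $8\rho W(B_0)+\frac\rho{10}W(B)$.

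Finally, a vertex $f\in B_1$ is included as part of a cluster with probability at least $\rho\mu_f/2$. By Proposition~\ref{struct}(e) and $\rho\ll s$, the gains $s^5W(B_0)+\frac\rho2W(B_1)$ cover the losses $(\frac\rho5+o(1))W(B)+8\rho W(B_0)$.
\end{proof}

For the proof of Lemma~\ref{value}, we need two estimates on blocking. Call a candidate $e$ of $v$ \emph{spoiled} if one of (C1)--(C3) holds, or Stage 2 picks a vertex of $X(e)$ or a non-member of $v$, or $v$ violates a condition for being open other than survival. If $v$ is small or survives, then Proposition~\ref{feasible} shows that an unspoiled candidate is an unblocked candidate of an open variable.

\begin{proposition}\label{spoil}
\begin{enumerate}
\item[(a)] Consider the $n$-th bundle of a large variable, where $n\le\Lambda$, or the first kept bundle of a small one. Given this bundle, each of its vertices is spoiled with probability $O_\Lambda(\eta)$.
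\item[(b)] Let $v$ be large, with anchors $e_1,\dots,e_\Lambda$. Let $\mathcal P\subseteq M_v\times M_v$ contain no pair from a common set $M_{uv}$. For $i\neq j$,
\[\Pr[(e_i,e_j)\in\mathcal P\text{ and $e_j$ is spoiled}]\le O_\Lambda(\eta)\cdot(\mu\otimes\mu)(\mathcal P)+o(\beta_v).\]
\end{enumerate}
\end{proposition}
\begin{proof}
(a) A source does not touch a variable to which it makes offers. By (T2), the other sources of Stage 1 spoil $e$ with probability $O_\Lambda(\beta_e)+o(1)$. If a large variable has $\Lambda$ bundles, then every non-member lies in some set $R_v\setminus N[e_i]$, so $U_v=O(\Lambda\eta)$. By Lemma~\ref{process}(a), Stages 2 and 3 then spoil $e$ with conditional probability $O(\Lambda\eta+\rho)+o(1)$.

(b) The same argument applies, except that the source of $e_i$ may itself cause (C1) or (C2) for $e_j$. Fix the value $e$ of $e_j$ and let $F:=\{f:(f,e)\in\mathcal P\}$. For (C1), Proposition~\ref{sources}(a) bounds the factor of that source by $O_\Lambda(\mu(F)L/k)$. For (C2), the source must have two distinct candidates in $F\cup X(e)$, so its factor is $o(\mu(F)+\beta_e)$ by (T2). Multiply by $O_\Lambda(\mu_e)$ and sum over $e$.
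\end{proof}

\begin{proposition}\label{fail}
For a large variable $v$, the probability that $v$ is open and all of its anchors are blocked is at most $\frac\epsilon2\beta_v+\frac{b_0}2\E\,U_v+o(h_v+1/k)$.
\end{proposition}
\begin{proof}
Assume that $v$ has $\Lambda$ bundles. Let $F$ consist of the non-members and of the vertices of $B$ in $\bigcup_iX(e_i)$. Then $\mu(F)=O(\Lambda\eta)$ and $\E\,\mu(F)\le\E\,U_v+O_\Lambda(\beta_v)$. If $v$ is open, every pick that causes (C4) for an anchor lies in $F$. So one of the following five cases occurs.

\textbf{Case 1:} Some anchor satisfies (C3). This has probability $O_\Lambda(\rho\beta_v)$.

\textbf{Case 2:} Two anchors $e$ and $e'$ each satisfy (C1) or (C2). Let their sources be $\sigma$ and $\sigma'$, where $\sigma$ is the earlier one, and let $\tau$ and $\tau'$ be sources that block them. Then $\tau\notin\{\sigma,\sigma'\}$ and $\tau'\ne\sigma'$. We apply (T2). A source has at most $L$ hubs, so the vertices of $M_v$ for which it causes (C1) have mass $O(L/k)$. Put $p:=k^{-0.97}+\beta_v=O(\eta)$.
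\begin{itemize}
\item If $\tau'\notin\{\sigma,\tau\}$, the probability is $O_\Lambda(p^2)$.
\item Let $\tau'=\sigma$. If $e'$ satisfies (C1), the probability is $O_\Lambda(pL/k)$. If $e'$ satisfies (C2), then $\tau$ contributes $O_\Lambda(\eta)$, whatever $e$ is, and $\sigma$ contributes $O_\Lambda(\beta_{e'})$. The probability is $O_\Lambda(\eta\beta_v)$.
\item Let $\tau'=\tau$. If it causes (C1) for one of the two anchors, the probability is $O_\Lambda(pL/k)$. If a single candidate $f$ lies in $X(e)\cap X(e')$, then $e'\in X(f)$, and the probability is $O_\Lambda(\eta\beta_v)$. Otherwise, $\tau$ has two distinct candidates in $X(e)\cup X(e')$, and the probability is $o(\beta_v)$.
\end{itemize}
In total, this case has probability $O_\Lambda(\eta\beta_v)+o(1/k)$.

\textbf{Case 3:} Some anchor satisfies (C1) or (C2), and a vertex of $F$ is picked. Given Stage 1, the latter has probability at most $8\mu(F)$. For (C2), we thus get $O_\Lambda(\eta\beta_v)$. For (C1), we use $\mu(F)\le h_v+\sum_i\beta_{e_i}$. Given the value of any one anchor, (C1) holds for some anchor with probability $O_\Lambda(k^{-0.97}+L/k)$, by (T2). So we get $o(h_v+\beta_v)$.

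\textbf{Case 4:} Two distinct vertices of $F$ are picked. By Lemma~\ref{process}(c), this has probability $O_\Lambda(\eta^{b_0/8})\cdot(\E\,U_v+\beta_v)$.

\textbf{Case 5:} A single pick $f\in F$ causes (C4) for all anchors. Then $f\notin R_v$, as $f$ would otherwise be a member. Hence $f\in X(e_1)$ and $\varphi_{f,v}<1-\Lambda^{-1/2}$. Since the anchors are independent given $\theta$, the probability is at most
\[\sum_f8\mu_f\Pr[f\in X(e_1)]\cdot\big(1-\Lambda^{-1/2}+o(1)\big)^{\Lambda-1}=O\big(\exp(-\sqrt\Lambda/2)\,\beta_v\big).\]
The claim follows from $\epsilon\gg1/\Lambda\gg\eta\gg\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{value}]
If $v$ is small, then $e\in M_v$ lies in its first kept bundle with probability at least $10\exp(-10b_0)\tilde\mu_e$. The claim follows from Proposition~\ref{spoil}(a).

Let $v$ be large. We drop the index $v$, except from $\beta_v$ and $\gamma_v$, and write $\vartheta$ for the mean of $\vartheta_v$ over $\theta$. We have
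\[\E\,\val=\pi\Pr[v\text{ is open}]-\E\big[\one[v\text{ is open}]\,(\pi-\val)_+\big]+\E(\val-\pi)_+,\]
and we bound the three terms in turn. Split $\gamma_v=\gamma^M+\gamma^B$ according to whether the non-neighbor in the definition of $\gamma_{e,v}$ lies in $M$ or in $B$.

\emph{The first term.} A chosen cluster meets $Q_v$ with probability at most $\rho h/m$. A vertex source with center in $R_v$ arrives with probability $o(h)$. By Lemma~\ref{process}(b),
\[\Pr[v\text{ is open}]\ge b/r+b_0\,\E\,U+b_0\rho h/200-\Pr[v\text{ is touched}]-o(1/k).\]
For $\varphi\in[1-\Lambda^{-1/2},1]$, concavity gives $1-\varphi^\Lambda\ge\frac12\sqrt\Lambda(1-\varphi)$. So \eqref{member} implies
\begin{equation}\label{nonmembers}
\E\,U\ge\tfrac12\sqrt\Lambda\,\gamma^B-o(h).
\end{equation}

\emph{The second term.} For $t\le\pi$, let $F_t:=\{e\in M_v:w_e<t\}$. Suppose that $v$ is open, that not all anchors are blocked, and that $\val<t$. Then some anchor lies in $F_t$. Moreover, either no other anchor has weight at least $\pi$, or another anchor is spoiled. The first event has probability $O(\Lambda\cdot0.995^\Lambda)\mu(F_t)$. The second one has probability $O_\Lambda(\eta)\mu(F_t)+o(\beta_v)$ by Proposition~\ref{spoil}(b), since the pairs excluded there have measure $O(\mu(F_t)/k)$. We integrate over $t\in[0,\pi]$, use $\int_0^\pi\mu(F_t)\,dt=D^-$, and add the bound from Proposition~\ref{fail}. The second term is at most
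\[\tfrac14D^-+\pi\big(\tfrac\epsilon2\beta_v+\tfrac{b_0}2\E\,U+o(\beta_v+h+1/k)\big).\]

\emph{The third term.} We give three lower bounds on $\mathcal E:=\E(\val-\pi)_+$. Each uses that $v$ survives with probability at least $b$, whatever the outcome of Stage 1.

For a bundle $C$, let $Z(C):=\sum_{e\in C}(w_e-\pi)_+$. By the choice of $\pi$, we have $\Pr[Z(C)>0]\le\frac1{99}$. So the first kept bundle with $Z(C)>0$ has an expected $Z$-value of at least
\[(1-o(1))\frac{D^+}b\sum_{n=0}^{\Lambda-1}\Big(\frac{98}{99}\Big)^n\ge\frac{90D^+}b.\]
If $v$ survives, then $(\val-\pi)_+$ is at least the $Z$-value of the unspoiled part of this bundle. By Proposition~\ref{spoil}(a),
\begin{equation}\label{ex1}
\mathcal E\ge90D^+-O_\Lambda(\eta)D^+\ge80D^+.
\end{equation}

Next, let $C$ be the first bundle, and let $n$ be the number of its spoiled vertices. If $v$ survives, then
\[(\val-\pi)_+\ge\pi\big(|C|-1-n\cdot\one[|C|\ge2]\big)-\sum_{e\in C}(\pi-w_e)_+.\]
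Since $\E(|C|\cdot\one[|C|\ge2])\le2\vartheta$, Proposition~\ref{spoil}(a) gives
\begin{equation}\label{ex2}
\mathcal E\ge\tfrac12b_0\pi\vartheta-O(D^-).
\end{equation}

Finally, call a pair in $M_v$ \emph{compatible} if its vertices are non-adjacent and lie in no common set $M_{uv}$. The compatible pairs have measure $\gamma^M$, and each vertex is compatible with mass $O(\eta)$. Given $\theta$, two anchors are therefore compatible with a probability between $\gamma^M-O(\eta)\vartheta_v$ and $O(\eta)$. So at least one of the $\Lambda/2$ pairs $(e_1,e_2),(e_3,e_4),\dots$ is compatible with probability at least $\frac\Lambda4(\gamma^M-O(\eta)\vartheta)$. If $v$ survives and neither vertex of such a pair $(e,e')$ is spoiled, then $\val-\pi\ge\pi-(\pi-w_e)_+-(\pi-w_{e'})_+$. By Proposition~\ref{spoil}(b),
\begin{equation}\label{ex3}
\mathcal E\ge\tfrac15b_0\Lambda\pi\gamma^M-O_\Lambda(\eta)(\pi\vartheta+D^-)-o(\pi\beta_v).
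\end{equation}

We add \eqref{ex1}, \eqref{ex3} and \eqref{ex2} with the coefficients $\frac12$, $\frac14$ and a sufficiently small absolute constant, respectively. This yields
\[\mathcal E\ge40D^+-\tfrac14D^-+\Omega\big(\pi(\vartheta+\Lambda\gamma^M)\big)-o(\pi\beta_v).\]
Now combine the three terms, using \eqref{theta}, \eqref{nonmembers} and
\[W(M_v)/r=\pi b/r+(D^+-D^-)/r,\qquad1.9\le1/r\le2.1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{class}]
Let $Z:=(R_u\cup R_v)\setminus M_{uv}$ and $p:=\Pr[I\cap M_{uv}\ne\emptyset]$. Then $x(M_{uv})=p+q_{uv}$, so
\begin{equation}\label{sum}
r_u+r_v=\mu(Z)+2(p+q_{uv})/k+\mu(R_u\cap R_v\cap B).
\end{equation}
For $f\in M_{uv}$, let $n_f:=|(I\cap Z)\setminus N[f]|$ and $\gamma_f:=\gamma_{f,u}+\gamma_{f,v}$, so that $\E\,n_f\le k\gamma_f$. Since $X(e)$ is disjoint from $Z$, we have
\begin{equation}\label{plain}
\mu(Z)\le1-\chi_e-\beta_e+\gamma_e.
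\end{equation}

Call $g\in M_{uv}$ \emph{isolated} if $x(N[g]\cap M_{uv})<\epsilon/m$. A maximal independent set of isolated vertices has fewer than $m$ elements and dominates all of them. So the isolated vertices have total $x$-value at most $\epsilon$. With probability at least $p-\epsilon$, the set $I$ therefore contains a vertex $g\in M_{uv}$ that is not isolated. In this case, claw freeness gives $|I\cap Z|\le k-1+n_f$ for every $f\in N[g]\cap M_{uv}$, because $g\in N[f]\setminus Z$. Averaging over these $f$ with weights $x_f$, we get
\[|I\cap Z|\le k-1+\frac m\epsilon\sum_{f\in M_{uv}}x_fn_f.\]
In every case, $|I\cap Z|\le k+n_e$. Taking expectations, we obtain
\[\mu(Z)\le1-\frac{p-\epsilon}k+\gamma_e+\frac m\epsilon\sum_{f\in M_{uv}}x_f\gamma_f.\]
Add $1-\epsilon$ times this inequality to $\epsilon$ times \eqref{plain}, insert the result into \eqref{sum}, and use $p\le1$.
\end{proof}

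\begin{proof}[Proof of Lemma~\ref{planting}]
Let $v$ be large and $\bar\delta:=\E\,\delta\le k^{-0.97}$. By Proposition~\ref{sources}(c), the variable $v$ is touched with probability at most $\bar\delta(1+\omega_v+O(1/L))$, and $e\in M_v$ is planted at $v$ an expected number of $(1-O(L/k))\bar\delta\mu_e/b_v$ times. By (T2) and \eqref{boost}, a planted vertex $e$ is removed with conditional probability $O(k^{-0.97})+O_\Lambda(K^2T\beta_e)$. Both $\bar\delta/L$ and $\bar\delta L/k$ are $o(1/k)$. So the vertices of $A$ that are planted at $v$ have expected weight at least
\[\pi_v\Pr[v\text{ is touched}]-\bar\delta\pi_v\omega_v-o(D_v+\pi_v\beta_v+\pi_v/k).\]
It remains to show that $\sum_{v\text{ large}}\bar\delta\pi_v\omega_v=o(\Dev+W(M)/k)$.

For $e\in M_{uv}$, let $\dev_e:=\chi_e+\mu(N[e]\mathbin\triangle(M_u\cup M_v))$. For every variable $z$, let $\Delta_z:=\sum_{e\in M_z}\mu_e\dev_e$. Put $\tau:=k^{-0.1}$. We claim that
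\begin{equation}\label{conc}
\omega_v=O\Big(\tau+\frac1\tau\Big(\Delta_v+\sum_u\mu(M_{uv})\Delta_u\Big)\Big).
\end{equation}
Since $\E\,Y_v=b_v\ge b_0$, it suffices to bound $\E(Y_v-b_v)_+$. Call $e\in M$ \emph{fine} if $\dev_e\le\tau$. We may assume that the fine vertices of $M_v$ have mass at least $b_v/2$, as otherwise $\Delta_v/\tau\ge b_0/2$. The number $|I\cap N[e]|/k$ is at most $1$ and has mean $1-\chi_e$. Hence, for any two variables $u$ and $z$,
\begin{equation}\label{fine}
\E|Y_u+Y_z-1|\le2\tau\qquad\text{if $M_{uz}$ contains a fine vertex.}
\end{equation}

\textbf{Case 1:} There are $u$ and $z$ such that each of $M_{vu}$, $M_{vz}$ and $M_{uz}$ contains a fine vertex. Three applications of \eqref{fine} give $\E|2Y_v-1|\le6\tau$, and \eqref{conc} follows.

\textbf{Case 2:} There is no such triangle. Let $e\in M_{uv}$ be fine, and draw independent samples $I\cap M_v$ and $I'\cap M_u$. Let $J$ and $J'$ consist of their respective fine vertices in $N[e]\setminus M_{uv}$. Vertices $f\in J$ and $f'\in J'$ share no variable, so they are adjacent only if $f'\in X(f)$. Deleting one vertex from each adjacent pair leaves an independent subset of $N[e]$, which has size at most $k$. With $Y'_u:=|I'\cap M_u|/k$, we obtain
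\[\E(Y_v+Y_u'-1)_+\le k\sum_{f\in M_v}\mu_f\,\mu(X(f)\cap M_u)+\frac{\Delta_u+\Delta_v}\tau+2\tau.\]
By Jensen's inequality for $Y_u'$ and by \eqref{fine}, the left-hand side is at least $\E(Y_v-b_v)_+-2\tau$. Multiply by $\mu_e$ and sum over the fine vertices $e\in M_v$. Since $\mu(M_{uv})\le m/k$, the first term sums to at most $2m\beta_v\le2m\Delta_v$. This proves \eqref{conc}.

Finally, if $e\in M_{uv}$ with $u$ and $v$ large, then
\[\dev_e\le\chi_e+\beta_e+h_u+h_v+\gamma_{e,u}+\gamma_{e,v}+m/k.\]
All numbers $\dev_e$ and $\Delta_u$ are $O(1)$. In a sum of bounded terms weighted by $\mu_e$, we may exchange the factors $\pi_v$, $w_e$ and $\pi_u$ at a total cost of $O(\sum_zD_z)$. The vertices with a small variable contribute $O(\sum_{z\text{ small}}W(M_z))$. Therefore
\[\sum_{v\text{ large}}\pi_v\Big(\Delta_v+\sum_u\mu(M_{uv})\Delta_u\Big)=O\big(\Dev+W(M)/k\big).\]
As $\bar\delta\tau=o(1/k)$ and $\bar\delta/\tau=o(1)$, the lemma follows from \eqref{conc}.
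\end{proof}

\section{The Lower Bound}
\begin{proof}[Proof of Proposition~\ref{hard}]
Minzer and Zheng \cite{MZ} prove the following. For every $a>0$, there are arbitrarily large $q$ for which it is NP-hard to distinguish bipartite 2-CSP instances with alphabet size $q$ and value at least $1-a$ from those with value at most $q^{a-1}$. We take $a\le\frac13$. Rounding constraint weights to multiplicities, we may assume that the instance is unweighted, with thresholds $1-2a$ and $2q^{a-1}$.

Let $d_1:=\lfloor d/2\rfloor$ and $d_2:=\lceil d/2\rceil$. Take $d_1d_2$ copies of every constraint, and let $\ell$ be the resulting number of constraints, which we may assume to be large. For each variable on side $i$, distribute its occurrences uniformly at random among new variables with exactly $d_i$ occurrences each. There are $n=\ell/d_1+\ell/d_2$ new variables. In the first case, $(1-2a)\ell$ constraints can still be satisfied.

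In the second case, fix a labeling of the new variables. Let $p_c$ be the probability that the constraint $c$ is satisfied if every old variable independently copies the label of a uniformly random one of its new variables. Then $\sum_cp_c\le2\ell q^{a-1}$. We have $P(P-1)\cdots(P-i+1)\ge(P/3)^i$ for $i\le P$. So passing from sampling with replacement to sampling without replacement costs a factor of at most $3$ per occurrence. Hence a given set of $j$ constraints is satisfied with probability at most $9^j\prod_cp_c$, and some $j$ constraints are satisfied with probability at most $(54\ell q^{a-1}/j)^j$.

Take $j:=\lceil(1+3a)n\rceil$. We have $\ell\le dn$ and $(1-a)(1+3a)\ge1+a$. For large $q$, a union bound over the $q^n$ labelings shows that some labeling satisfies $j$ constraints with probability at most $((54d)^2q^{-a})^n\le2^{-n}$.

Now create a vertex for each constraint and each pair of labels satisfying it. Join two vertices if they assign different labels to a common new variable. The independence number equals the maximum number of simultaneously satisfiable constraints. The vertices of one constraint form a clique, and every closed neighborhood is covered by $d_1+d_2-1=d-1$ of these cliques. So the graph is $d$-claw free. The gap between the two cases is
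\[\frac{(1-2a)\ell}{(1+3a)n}=\frac{1-2a}{1+3a}\cdot\frac{d_1d_2}d,\]
which tends to $\frac1d\lfloor\frac{d^2}4\rfloor$ as $a\to0$.
\end{proof}

\end{document}
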